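\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}

\title[Obstructions to Bounded Division]{Obstructions to Bounded Division on Products and Singular Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\noi}{\noindent}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar \partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{m-thm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
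\newtheorem{defn}[thm]{\sc Definition}

\theoremstyle{remark}
\newtheorem*{rmk}{\sc Remark}
\newtheorem*{ex}{\sc Example}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a connected complex manifold. One says that the \emph{corona theorem holds} on $X$ if, whenever $F_1,\dots,F_m\in H^\infty(X)$ satisfy $\inf_X\sum|F_j|^2>0$, the equation
\begin{equation}\label{bezout}
F_1h_1+\dots+F_mh_m=1
\end{equation}
has a solution in $H^\infty(X)$. Carleson \cite{carleson} proved that it holds on the unit disk $\D$. On any bounded pseudoconvex domain, Skoda's Division Theorem \cite{skoda} solves \eqref{bezout} in $L^2$. Varolin \cite{varolin} obtained a family of refinements of Skoda's estimate by twisting the Bochner-Kodaira Identity, and Xing \cite{xing} has reached the Hardy space $H^2$ when the boundary is $C^2$. The question behind these results, with which \cite{varolin} begins, is whether the solutions can be taken bounded.

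For a long time the known counterexamples were specially built objects: Cole's Riemann surface \cite[Chapter 4]{gamelin-book}, and the pseudoconvex domains of Sibony \cite{sibony} and Forn\ae ss-Sibony \cite{fs}. This changed with the following theorem.

\begin{thm}[Pan-Wang-Yu {\cite[Theorem 1.1]{pwy}}]\label{pwy-thm}
Let $D\subset\C^n$, $n\ge2$, be a finite product of bounded domains, each with $C^2$ boundary, and let $0<\delta<1$. There is a holomorphic map $F=(F_1,F_2):D\to\C^2$ with $\delta<\inf|F|\le\sup|F|<1$ for which \eqref{bezout} has no bounded holomorphic solution.
\end{thm}

Theorem \ref{pwy-thm} leaves open whether the failure is tied to smooth boundaries. The passage from the two model domains of \cite{pwy} to a given domain needs bounded holomorphic functions that are defined globally and concentrate at one boundary point. On a general domain no such functions are available in advance, and $L^2$ methods do not supply them. In this paper we give two ways around this difficulty. They show that the corona theorem fails on three large classes of spaces, none of which requires a smooth boundary.

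Our first result settles the problem for products.

\begin{m-thm}\label{main-1}
Let $X$ and $Y$ be connected complex manifolds, each carrying a non-constant bounded holomorphic function, and let $0<\delta<1$. Then there is a holomorphic map $F:X\times Y\to\C^2$ with $\delta<|F|<1$ for which \eqref{bezout} has no bounded holomorphic solution.
\end{m-thm}

If all bounded holomorphic functions on $Y$ are constant, then $H^\infty(X\times Y)=H^\infty(X)$. Thus the corona theorem holds on a product if and only if one factor has only constant bounded holomorphic functions and the theorem holds on the other.

To state the second result, we use a pointwise version of a familiar notion.

\begin{defn}\label{spc-defn}
A point $p\in\di\Omega$ is \emph{strictly pseudoconvex} if near $p$ we have $\Omega=\{\rho<0\}$, where $\rho(p+\zeta)=\rho_2(\zeta)+o(|\zeta|^2)$ for a real polynomial $\rho_2$ of degree at most $2$ such that $\rho_2(0)=0$, $d\rho_2(0)\ne0$, and the Levi form of $\rho_2$ is positive on the kernel of $\di\rho_2(0)$.
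\end{defn}

\begin{m-thm}\label{main-2}
The corona theorem fails on every bounded domain in $\C^n$, $n\ge2$, that has at least one strictly pseudoconvex boundary point.
\end{m-thm}

Nothing is assumed about the rest of the boundary, and the point need not be extreme in any global sense. The third result covers domains that may have no strictly pseudoconvex points at all.

\begin{m-thm}\label{main-3}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded subanalytic domain whose boundary is Lipschitz outside a closed pluripolar set. Then the corona theorem fails on $\Omega$.
\end{m-thm}

In particular, it fails on every bounded Lipschitz domain defined by finitely many real polynomial inequalities. Neither Theorem \ref{main-2} nor Theorem \ref{main-3} assumes pseudoconvexity, and in both the failure occurs with $m=n$ functions.

The proof of Theorem \ref{main-1} rests on the observation that the Ahlfors function \cite{ahlfors} of an arbitrary manifold comes with a trace map of norm one, although it is in general far from proper. The duality argument that produces the trace is classical in the theory of uniform algebras; compare Wermer's embedding theorem \cite{wermer}. The use of traces in the corona problem goes back to Forelli \cite{forelli} and Cole.

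For Theorems \ref{main-2} and \ref{main-3} we use the corona theorem against itself. If it holds, then the method of Arens and Calder\'on \cite{ac}, as in Rossi's local peak point theorem \cite{rossi}, turns local holomorphic functions into global bounded ones. For plane domains, localization of the corona problem is due to Gamelin \cite{gamelin-loc}. Once localization is available, we rescale at a boundary point, following Pinchuk \cite{pinchuk} and \cite[Section 7]{pwy}. The main work in Theorem \ref{main-3} is to find a point at which rescaling produces a ball or a bidisk.

Two limitations should be stated. We quote Theorem \ref{pwy-thm}, for the ball $\B^2$ and the bidisk $\D^2$, and do not reprove it. Also, our methods do not treat all bounded domains, nor even all Lipschitz domains.

\tableofcontents

\section{Corollaries of the main theorems}

\begin{ex}
Theorem \ref{main-1} applies to the product of any two bounded domains, for instance two infinitely connected plane domains. Theorem \ref{main-3} applies to every bounded semialgebraic convex domain of dimension at least two, to every bounded domain cut out by finitely many real analytic hypersurfaces meeting transversally, and to the Hartogs triangle.
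\end{ex}

In $\C^2$, Theorem \ref{main-2} puts a strong local restriction on any domain with the corona property.

\begin{cor}
If the corona theorem holds on a bounded domain $\Omega\subset\C^2$, then every open piece of $\di\Omega$ that is a $C^2$ hypersurface, with $\Omega$ on one side, is Levi-flat.
\end{cor}

\begin{proof}
By Theorem \ref{main-2} the Levi form is nowhere positive. If it is negative at $p$, all holomorphic functions on $\Omega$ extend to a fixed ball about $p$. For a point $a\notin\overline\Omega$ in that ball, the equation $\sum(z_j-a_j)h_j=1$ then has no holomorphic solution.
\end{proof}

\begin{cor}
The corona theorem fails on every bounded domain in $\C^n$, $n\ge 2$, with $C^{1,1}$ boundary.
\end{cor}

\begin{proof}
Near a boundary point farthest from the origin, $\Omega$ lies below the graph of a $C^{1,1}$ function $\vp$ with $\vp(0)=0$ and $\vp(x)\le-c|x|^2$. Apply Jensen's Lemma and Alexandrov's Theorem \cite[Lemma A.3 and Theorem A.2]{cil} to $\vp+c|x|^2/2$. We obtain a point at which $\vp$ has a second order Taylor expansion with negative definite Hessian. The corresponding boundary point is strictly pseudoconvex.
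\end{proof}

\begin{cor}
If $X$ carries a non-constant bounded holomorphic function and $k\ge2$, then the corona theorem fails on the symmetric power $X^k/S_k$.
\end{cor}

\begin{proof}
Let $F$ be the map on $X^k$ given by Theorem \ref{main-1}. The coefficients of the polynomial
\[
\prod_{\gamma\in S_k}(t_1F_1\circ\gamma+t_2F_2\circ\gamma)
\]
in $(t_1,t_2)$ are bounded symmetric functions lying in the ideal $(F_1,F_2)$ of $H^\infty(X^k)$. The factors range over a compact set of non-zero linear forms, so the sum of the moduli of the coefficients is bounded below. They cannot generate the unit ideal, because $F_1$ and $F_2$ do not.
\end{proof}

The next lemma is the form in which rescaling will be used. From now on $D$ denotes either $\B^2$ or $\D^2$, and $\|\cdot\|$ is the norm on $\C^2$ whose open unit ball is $D$.

\begin{lem}\label{transfer}
Let $G:X\to D$ and $\sigma_j:r_jD\to X$ be holomorphic maps such that $r_j\to1$ and $G\circ\sigma_j\to\id$ pointwise on $D$. Then the corona theorem fails on $X$, for two functions.
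\end{lem}

\begin{proof}
Let $F$ be the map on $D$ given by Theorem \ref{pwy-thm}. Suppose $(F\circ G)\cdot h=1$ with $h$ bounded and holomorphic. By Montel's Theorem a subsequence of $h\circ\sigma_j$ converges to a bounded holomorphic map $h_\infty$ on $D$, and $F\cdot h_\infty=1$. This is a contradiction.
\end{proof}

\begin{cor}
The corona theorem fails on the Teichm\"uller space $T_g$ for every $g\ge2$.
\end{cor}

\begin{proof}
Identify $\D$ with the upper half-plane, and let $G=(\tau_{11},\tau_{22}):T_g\to\D^2$ consist of two diagonal entries of the period matrix. For $a\in r\D^2$, $r<1$, attach the tori with moduli $a_1$ and $a_2$ to a fixed surface of genus $g-2$, by plumbing with a small parameter $t\neq0$. This is a holomorphic family over $r\D^2$. Marking it compatibly with the homology bases of the pieces gives a holomorphic map $\sigma_{r,t}:r\D^2\to T_g$. As $t\to0$ the period matrix converges to the block diagonal matrix of the pieces \cite[Chapter III]{fay}. Hence $G\circ\sigma_{r,t}\to\id$ pointwise, and so locally uniformly by Montel's Theorem. Now use a diagonal sequence and Lemma \ref{transfer}.
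\end{proof}

\section{Banach space theory and the proof of Theorem \ref{main-1}}

\noi {\bf The trace of the Ahlfors function.}
A finite branched covering of the disk has a trace, given by averaging over the fibers. The following proposition provides a substitute on any manifold.

\begin{prop}\label{trace}
Suppose $X$ carries a non-constant bounded holomorphic function. Then there are a holomorphic function $f:X\to\D$ and a linear operator $E:H^\infty(X)\to H^\infty(\D)$ of norm one such that $E1=1$ and
\begin{equation}\label{module}
E\big((\vp\circ f)\,h\big)=\vp\, Eh\qquad\text{for all }\vp\in H^\infty(\D),\ h\in H^\infty(X).
\end{equation}
\end{prop}

\begin{proof}
Choose $a\in X$ and a tangent vector $v$ at $a$ so that the functional $\ell(h)=dh_a(v)$ on $H^\infty(X)$ has norm $1$. By Montel's Theorem there is $f$ with $\sup|f|=1$ and $\ell(f)=1$. Then $|f|<1$ on $X$. Also $f(a)=0$, since otherwise composition with an automorphism of $\D$ would increase $|\ell(f)|$.

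By the Hahn-Banach Theorem, $\ell$ is represented by a measure $\nu$ of total variation $1$ on the Stone-\v Cech compactification of $X$. Since $\int f\,d\nu=1$ and $|f|\le1$, the measure $\mu=f\nu$ is a probability measure, and $|f|=1$ almost everywhere for $\mu$. For $k\ge1$ the function $hf^{k+1}$ vanishes to second order at $a$, so
\begin{equation}\label{orth}
\int hf^k\,d\mu=\ell(hf^{k+1})=0\qquad\text{for all }h\in H^\infty(X).
\end{equation}
For $t\in\D$ define
\[
Eh(t)=\int h\,\frac{1-|t|^2}{|f-t|^2}\,d\mu .
\]
Expanding the Poisson kernel and using \eqref{orth}, we find
\[
Eh(t)=\sum_{k\ge0}t^k\int h\bar f^{\,k}\,d\mu.
\]
Thus $Eh$ is holomorphic. The complex conjugate of \eqref{orth} with $h=1$ gives $E1=1$. Since the kernel is positive, $|Eh|\le\sup|h|$. The series for $E((f-t)h)(t)$ telescopes to $\int fh\,d\mu$, which is $0$. Finally, $\vp\circ f-\vp(t)=(f-t)(\psi\circ f)$ for some $\psi\in H^\infty(\D)$, and \eqref{module} follows.
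\end{proof}

\begin{rmk}
By \eqref{module}, every counterexample to bounded division on the disk pulls back to one on $X$. For instance, Treil \cite{treil} constructed $u,g_1,g_2\in H^\infty(\D)$ with $|u|\le|g_1|+|g_2|$ and $u^2\notin(g_1,g_2)$. Such triples therefore exist on every $X$ for which $H^\infty(X)\neq\C$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{main-1}]
Let $(f,E_X)$ and $(g,E_Y)$ be given by Proposition \ref{trace}. For $h\in H^\infty(X\times Y)$ put
\[
h'(s,y)=E_X\big(h(\cdot,y)\big)(s),\qquad {\mathscr E}h(s,t)=E_Y\big(h'(s,\cdot)\big)(t).
\]
By the Cauchy estimates, $y\mapsto h(\cdot,y)$ is a holomorphic map into the Banach space $H^\infty(X)$. So $h'$ is bounded and separately holomorphic, hence holomorphic, on $\D\times Y$. In the same way ${\mathscr E}h\in H^\infty(\D^2)$. We have ${\mathscr E}1=1$, and two applications of \eqref{module} give
\[
{\mathscr E}\big(\Phi(f,g)\,h\big)=\Phi\,{\mathscr E}h\qquad\text{for all }\Phi\in H^\infty(\D^2).
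\]
Let $F$ be the map on $\D^2$ given by Theorem \ref{pwy-thm}. If $F_1(f,g)h_1+F_2(f,g)h_2=1$ with $h_1,h_2$ bounded, then $F_1{\mathscr E}h_1+F_2{\mathscr E}h_2=1$ on $\D^2$, which is impossible. So $F(f,g)$ has the required properties.
\end{proof}

\section{Localization}

For the rest of the paper $\Omega\subset\C^n$ is a bounded domain, $n\ge2$, and $K=\overline\Omega$. Consider the following condition.
\begin{equation}\label{B}
\text{For each }a\notin K\text{ there is }g\in H^\infty(\Omega)^n\text{ with }\sum_j(z_j-a_j)g_j=1.\tag{B}
\end{equation}
If \eqref{B} fails, then so does the corona theorem. \emph{We may therefore assume \eqref{B} from now on.}

\medskip

\noi {\bf Cutting off holomorphic functions.}
Condition \eqref{B} allows us to solve certain $\dbar$-equations on $\Omega$ with uniform estimates.

\begin{lem}\label{cutoff}
Let $\chi\in C_c^\infty(\C^n)$, and let $W$ be an open set containing $K\cap\supp\dbar\chi$. There is a constant $C$ with the following property. If $u$ is holomorphic on a neighborhood of $W\cup(K\cap\supp\chi)$ and bounded on $W$, then there is a smooth function $v$ on $\Omega$ such that $\chi u-v$ is holomorphic on $\Omega$ and
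\[
\sup_\Omega|v|\le C\sup_W|u|.
\]
\end{lem}

\begin{proof}
The set $U=W\cup(\C^n-\supp\dbar\chi)$ is a neighborhood of $K$, and $\alpha=u\dbar\chi$ is a smooth $\dbar$-closed form on $U$. Fix an open polydisk $\Delta\supset K$. For $a\in\overline\Delta-U$, take $g^a$ as in \eqref{B}, and put
\[
R_a=1+\max_j\sup_\Omega|g^a_j|,\qquad Q_a(z,w^a)=1-\sum_j(z_j-a_j)w^a_j,\qquad w^a\in\C^n.
\]
Finitely many of the sets $\{z: R_a\sum_j|z_j-a_j|<1/2\}$ cover $\overline\Delta-U$. Let $a$ run over their centers, and define
\[
\Pi=\big\{(z,(w^a)_a):\ z\in\Delta,\ |w^a_j|<R_a,\ |Q_a(z,w^a)|<1/2\ \text{ for all }a,j\big\}.
\]
This is a bounded pseudoconvex open set, and the projection $\pi(z,w)=z$ maps it into $U$. The image of the holomorphic map $\gamma(z)=(z,(g^a(z))_a)$, $z\in\Omega$, is relatively compact in $\Pi$.

By H\"ormander's Theorem \cite[Section 4.4]{hormander} there is a solution of $\dbar V=\pi^*\alpha$ on $\Pi$ with $\|V\|_{L^2}\le C_1\sup|\alpha|$. It is smooth, and the interior estimate for $\dbar$ gives
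\[
\sup_{\gamma(\Omega)}|V|\le C_2\big(\|V\|_{L^2}+\sup|\alpha|\big).
\]
The constants do not depend on $u$. Take $v=V\circ\gamma$.
\end{proof}

\noi {\bf A local criterion.}
The next definition involves only the germ of $\Omega$ at $p$. We write $K_r=K\cap\{|z-p|\le r\}$.

\begin{defn}\label{d-point}
A point $p\in\di\Omega$ is a \emph{$D$-point} if there is a polynomial $q$ with $q(p)=0$ such that, for every $\ve\in(0,1/2)$, there exist $r>0$, an open set $W\supset K\cap\{r/2\le|z-p|\le r\}$, and sequences of holomorphic maps $\Psi_k$, $\sigma_k$ with the following properties.
\begin{enumerate}
\item[(D1)] $\re q<0$ on $K_r-\{p\}$.
\item[(D2)] $\Psi_k$ maps a neighborhood of $K_r\cup W$ to $\C^2$, $\|\Psi_k\|\le1$ on $K_r$, and $\sup_k\sup_W\|\Psi_k\|<\infty$.
\item[(D3)] $\sigma_k$ maps a neighborhood of $(1-\ve)\overline D$ to $\Omega$. On $(1-\ve)\overline D$ we have $\sigma_k\to p$ uniformly, and $\|\Psi_k\circ\sigma_k-\id\|\le\ve$ for large $k$.
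\end{enumerate}
\end{defn}

\begin{prop}\label{criterion}
If $\Omega$ has a $D$-point, then the corona theorem fails on $\Omega$.
\end{prop}

\begin{proof}
We first show that for every $\ve\in(0,1/2)$ and every open ball $V$ centered at $p$, there are a holomorphic map $G:\Omega\to\C^2$ and a holomorphic map $\sigma$ into $\Omega$, defined near $(1-\ve)\overline D$, such that
\begin{enumerate}
\item[(i)] $\|G\|\le1-\ve$ on $\Omega$, and $\|G\|\le\ve/8$ on $\Omega-V$;
\item[(ii)] $G(z)\to0$ as $z\to p$;
\item[(iii)] on $(1-\ve)\overline D$, $\sigma$ takes values in $V$ and $\|G\circ\sigma-\id\|\le5\ve$.
\end{enumerate}

Take $r$, $W$, $\Psi_k$, $\sigma_k$ from Definition \ref{d-point}. Shrinking $W$, we may assume $\re q\le-c<0$ on $W$. Fix a cutoff function $0\le\chi\le1$, equal to $1$ on $\{|z-p|\le r/2\}$ and supported in $\{|z-p|\le r\}$. For $N,s>0$ put
\[
u=(1-2\ve)\,e^{Nq}\,\frac{s}{sq-1}\,\Psi_k .
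\]
On $W$ we have $|s/(sq-1)|\le1/c$. Hence $\sup_W\|u\|\le Ce^{-cN}$, with $C$ independent of $N$, $k$ and $s$. Apply Lemma \ref{cutoff} to the components of $u$, and set
\[
G=q(\chi u-v)=(1-2\ve)\,\chi\, e^{Nq}\,\frac{sq}{sq-1}\,\Psi_k-qv .
\]
This map is holomorphic on $\Omega$. It is the product of $q$ with a bounded map, so (ii) holds.

We now choose $N$, $k$ and $s$, in that order. Choose $N$ so large that $\|qv\|\le\ve/16$ on $\Omega$ for all $k$ and $s$, and $|e^{Nq}|\le\ve/16$ on $K_r-V$. Since $|sq/(sq-1)|\le1$ on $K_r$, this gives (i). Next choose $k$ so large that the estimate in (D3) holds, the compact set $L=\sigma_k((1-\ve)\overline D)$ lies in $V\cap\{|z-p|<r/2\}$, and $|e^{Nq}-1|\le\ve/2$ on $L$. Since $q$ has no zeros on $L$, we can finally choose $s$ so that $|sq/(sq-1)-1|\le\ve/2$ on $L$. Then (iii) holds with $\sigma=\sigma_k$.

We apply this construction successively with $\ve_j=2^{-j-2}$ and with balls $V_1\supset V_2\supset\cdots$ shrinking to $p$. Call the resulting maps $G_j$ and $\sigma^j$. By (ii), we can choose $V_j$ so small that
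\[
\sum_{i<j}\|G_i\|\le\ve_j/4\quad\text{on }\Omega\cap V_j,
\]
and so that $V_j$ misses the compact sets $\sigma^i((1-\ve_i)\overline D)$ for $i<j$. By (i), the series $G=\sum_jG_j$ converges locally uniformly on $\Omega$, and $\|G\|<1$ on $\Omega-V_1$. On $\Omega\cap(V_j-V_{j+1})$ we have
\[
\|G-G_j\|\le\frac{\ve_j}4+\sum_{i>j}\frac{\ve_i}8<\ve_j .
\]
Therefore $G$ maps $\Omega$ into $D$, and $\|G\circ\sigma^j-\id\|\le6\ve_j$ on $(1-\ve_j)D$. Lemma \ref{transfer} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main-2}}

We show that a strictly pseudoconvex point $p$ is a $\B^2$-point. Replacing $\rho$ by $\rho+A\rho^2$ with $A$ large, we may assume that its Levi form at $p$ is positive on all of $\C^n$. In suitable affine coordinates $\zeta$ centered at $p$,
\[
\rho=\re q+|\zeta|^2+o(|\zeta|^2),\qquad q=c\,\zeta_n+O(|\zeta|^2),\quad c\ne0,
\]
where $q$ is a holomorphic polynomial. The Cayley transform
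\[
\kappa(a,b)=\left(\frac{1+a}{1-a},\frac{2b}{1-a}\right)
\]
maps $\{\re a+|b|^2<0\}$ biholomorphically onto $\B^2$.

Given $\ve$, choose $\theta<1$ so close to $1$ that $\|\kappa(a,\theta b)-\kappa(a,b)\|\le\ve$ whenever $\kappa(a,b)\in(1-\ve)\overline{\B^2}$. For small $r$ we have $\re q\le-\theta^2|\zeta|^2$ on $K_r$, which gives (D1). Let $W$ be a bounded neighborhood of $K\cap\{r/2\le|z-p|\le r\}$ on which $\re q$ has a negative upper bound. Then the maps
\[
\Psi_k=\kappa\big(kq,\ \theta\sqrt k\,\zeta_1\big)
\]
satisfy (D2).

The functions $\zeta_1,\dots,\zeta_{n-1},q$ are local coordinates at $p$. Let $\sigma_k(\kappa(a,b))$ be the point where
\[
q=a/k,\qquad\zeta_1=b/\sqrt k,\qquad\zeta_2=\dots=\zeta_{n-1}=0.
\]
At this point $\zeta_n=O(1/k)$, so $k\rho\to\re a+|b|^2$ locally uniformly. Thus for large $k$ the map $\sigma_k$ sends a neighborhood of $(1-\ve)\overline{\B^2}$ into $\Omega$. Since $\Psi_k(\sigma_k(\kappa(a,b)))=\kappa(a,\theta b)$, condition (D3) holds. Theorem \ref{main-2} now follows from Proposition \ref{criterion}. \qed

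\section{Proof of Theorem \ref{main-3}}

Let $\Omega$ be as in Theorem \ref{main-3}, and let $E\subset\di\Omega$ be the exceptional pluripolar set. Thus near each point of $\di\Omega-E$, in suitable real affine coordinates, $\Omega$ is the region above the graph of a Lipschitz function.

We use the standard properties of the o-minimal structure of globally subanalytic sets \cite{dm}, whose members we call \emph{definable}. We also use the existence of Whitney stratifications with real analytic strata \cite{hironaka}. A real submanifold $S$ is \emph{generic} at $x$ if $T_xS+iT_xS=\C^n$.

\medskip

\noi {\bf Stratifying the boundary.}
For $x\in K$ and $t>0$ put $d(x,t,v)=\dist(v,t^{-1}(K-x))$. This function is definable, and it is $1$-Lipschitz in $v$. By the monotonicity theorem it has a limit as $t\to0$, namely $\dist(v,\Gamma_x)$, where $\Gamma_x$ is the tangent cone of $K$ at $x$.

\begin{lem}\label{strata}
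The boundary $\di\Omega$ is a finite disjoint union of connected definable real analytic manifolds $S$, each generic everywhere or nowhere, with the following property. If $x_k\in S$, $x_k\to p\in S$ and $t_k\downarrow0$, then $d(x_k,t_k,\cdot)\to\dist(\cdot,\Gamma_p)$ locally uniformly.
\end{lem}

\begin{proof}
Start with any partition into connected definable analytic manifolds, and let $S$ be a piece of maximal dimension. Fix $v$ and $\eta>0$. The closed sets
\[
\{x\in S:\ |d(x,t,v)-d(x,t',v)|\le\eta\ \text{ for all }0<t,t'\le1/m\},\qquad m=1,2,\dots,
\]
cover $S$. By Baire's Theorem, the union of their interiors is dense. Let $v$ run over a countable dense set and $\eta$ over the numbers $1/j$. We conclude that the set of $p\in S$ at which the stated convergence fails is meager. It is also definable, so its closure has smaller dimension than $S$.

The set where $S$ is not generic is definable, and is either all of $S$ or a proper analytic subset. Remove these lower dimensional sets from the pieces of maximal dimension, pass to connected components, and apply induction on dimension to the rest of $\di\Omega$.
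\end{proof}

For such a stratum $S$ and $p\in S$, we have $\Gamma_p+T_pS=\Gamma_p$. To see this, apply Lemma \ref{strata} with $(x_k-p)/t_k$ converging to a given vector of $T_pS$.

\begin{lem}\label{polar}
Let $Z$ be the union of $E$ and the closures of the non-generic strata. There is a holomorphic polynomial $P$ with $\sup_Z\re P<\max_K\re P$.
\end{lem}

\begin{proof}
Take a Whitney stratification of the closure of the union of the non-generic strata, compatible with those strata. The real subspaces $L$ of a given dimension with $L+iL\ne\C^n$ form a closed set. So by Whitney's condition (a), every stratum $S'$ of the new stratification is nowhere generic.

The complexification of a local analytic parametrization of $S'$ has rank less than $n$ at real points, and hence everywhere. Its image is contained in a countable union of complex submanifolds of dimension less than $n$. It follows that $Z$ is a compact pluripolar set. By Josefson's Theorem \cite{josefson}, there is a plurisubharmonic function $u\not\equiv-\infty$ on $\C^n$ that equals $-\infty$ on $Z$. Then $u=-\infty$ on the polynomial hull of $Z$ \cite[Theorem 4.3.4]{hormander}. So some point of $\Omega$ lies outside that hull, and the lemma follows.
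\end{proof}

\noi {\bf Choice of the point.}
For a stratum $S$ and $x\in S$, the dual cone $\Gamma_x^*$ of real linear forms that are non-negative on $\Gamma_x$ lies in the conormal space $N_x^*S$. The conormal bundle $N^*S$ has dimension $2n$. Consider the map
\[
\Theta_S:N^*S\to(\R^{2n})^*,\qquad\Theta_S(x,\lambda)=-\lambda-d(\re P)_x .
\]
The pairs $(x,\lambda)$ for which $\lambda$ lies in the boundary of $\Gamma_x^*$ in $N^*_xS$ form a definable set of dimension less than $2n$. By Sard's Theorem, we can choose an arbitrarily small $\xi\in(\R^{2n})^*$ that, for every $S$, is a regular value of $\Theta_S$ and lies outside the image of this set.

The function $\re P+\xi$ is the real part of a holomorphic polynomial. It attains its maximum over $K$ at some $p\in\di\Omega$, and $p\notin Z$ if $\xi$ is small. So the stratum $S$ through $p$ is generic, and $\di\Omega$ is Lipschitz near $p$. Let $q$ be the polynomial with $q(p)=0$ whose real part differs from $\re P+\xi$ by a constant, and put $\lambda=-d(\re q)_p$. Then $\lambda\in\Gamma_p^*$ and $\Theta_S(p,\lambda)=\xi$. By the choice of $\xi$,
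\begin{equation}\label{nondeg}
\lambda\text{ is interior to }\Gamma_p^*\text{ in }N_p^*S,\quad\text{and $p$ is a non-degenerate maximum of }\re q|_S.
\end{equation}

Let $d\ge1$ be the codimension of $S$. Since $S$ is generic, there are holomorphic coordinates $(z,w)\in\C^{n-d}\times\C^d$ centered at $p$ in which
\[
S=\{\im w=h(x)\},\qquad x=(z,\re w),\qquad h(x)=H(z)+O(|x|^3),
\]
where $H$ is an $\R^d$-valued Hermitian form. (The other quadratic terms of $h$ are removed by adding a holomorphic quadratic polynomial to $w$.) Put $y=\im w-h(x)$, so that $(x,y)$ are real coordinates. In these coordinates $\Gamma_p=\{\im w\in C\}$ for a closed cone $C\subset\R^d$. We regard $\lambda$ as a linear form on $\R^d$, extended complex linearly to $\C^d$. Then $dq_p=i\lambda(dw)$.

The rescalings of $K$ in Lemma \ref{strata} are, on bounded sets, the regions above the graphs of uniformly Lipschitz functions. So these functions converge locally uniformly, and $\Gamma_p$ is itself the region above a Lipschitz graph. In particular, $C$ is the closure of its interior $C^\circ$, the set $C^\circ$ is connected, and every point of $\di C^\circ$ is a limit of points outside $C$. Moreover, the following holds.
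\begin{enumerate}
\item[$(*)$] Suppose $x_k\to0$, $t_k\downarrow0$ and $y_k/t_k\to\eta$. If the points $(x_k,y_k)$ lie in $K$, then $\eta\in C$. If $\eta\in C^\circ$, then they lie in $\Omega$ for large $k$.
\end{enumerate}
Taking $t_k=|y_k|$ in $(*)$, we get $\dist(y,C)=o(|y|)$ on $K$ as $(x,y)\to0$. Now
\[
\re q(x,y)=\re q(x,0)-\lambda(y)+O\big(|y|(|x|+|y|)\big),
\]
so \eqref{nondeg} yields, for some $c>0$,
\begin{equation}\label{peak}
\re q\le-c\,(|x|^2+|y|)\qquad\text{on $K$ near }p.
\end{equation}

\medskip

\noi {\bf The case $d=1$.}
We may assume $C=[0,\infty)$, so that $\lambda$ is multiplication by a positive number. By $(*)$, $\Omega=\{y>0\}$ near $p$. On $S\cap\{\re w=0\}$ we have
\[
\re q=-\lambda H(z)+\re Q(z)+O(|z|^3)
\]
with $Q$ a holomorphic quadratic form. Adding the inequalities \eqref{peak} for $z$ and $iz$ shows that $H$ is positive definite. Thus $p$ is strictly pseudoconvex, and Theorem \ref{main-2} applies.

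\medskip

\noi {\bf Convexity of the cone.}
For $d\ge2$ we need the following consequence of \eqref{B}.

\begin{lem}\label{convex}
The cone $C$ is convex, and $H(z)\in C$ for all $z$.
\end{lem}

\begin{proof}
Let $B$ be a small ball about $p$ in the coordinates $(z,w)$. Since $\di\Omega$ is Lipschitz near $p$, we have $\Omega\cap B=({\rm int}\,K)\cap B$. We claim that $\Omega\cap B$ is pseudoconvex. Indeed, suppose a biholomorphic image of a Hartogs figure lies in $\Omega\cap B$. The image of the corresponding polydisk lies in $B$. It cannot contain a point $a\notin K$, because the identity in \eqref{B} would extend to it. Being open, it lies in $\Omega\cap B$, and the claim follows.

Let $\Omega_k$ be the image of $\Omega\cap B$ under $(z,w)\mapsto(\sqrt k\,z,kw)$, and let
\[
M=\{(z,w):\ \im w-H(z)\in C^\circ\}.
\]
The value of $ky$ at $(z/\sqrt k,w/k)$ converges locally uniformly to $\im w-H(z)$. By $(*)$, each compact subset of $M$ lies in $\Omega_k$ for large $k$, and each point outside $\overline M$ lies outside $\Omega_k$ for large $k$. Hence $-\log\dist(\cdot,\di\Omega_k)\to-\log\dist(\cdot,\di M)$ locally uniformly on $M$, and $M$ is pseudoconvex.

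The slice $M\cap\{z=0\}$ is the tube over the connected set $C^\circ$. So $C^\circ$ is convex, by Bochner's Tube Theorem. Next fix $z$ and $\eta\in C^\circ$, and for $t\ge0$ consider the disks
\[
\zeta\mapsto\big(\zeta z,\ i(\eta+tH(z))\big),\qquad|\zeta|^2\le t.
\]
Their boundaries lie in $M$, and for $t=0$ the disk is a point of $M$. By the continuity principle all the disks lie in $M$. Looking at their centers, we get $\eta+tH(z)\in C^\circ$ for all $t\ge 0$. Therefore $H(z)\in C$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main-3}]
Let $d\ge2$. We show that $p$ is a $\D^2$-point.

By \eqref{nondeg} and Lemma \ref{convex}, the set $C\cap\{\lambda=1\}$ is compact and convex, of dimension $d-1\ge1$. Choose a linear form $\ell$ whose minimum on this set is $0$ and whose maximum is $1$. Let $v_1$ be a point of the set where $\ell=1$, and $v_2$ a point where $\ell=0$. Put $\lambda_1=\ell$ and $\lambda_2=\lambda-\ell$. Then
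\[
\lambda_j\ge0\ \text{ on }C\qquad\text{and}\qquad\lambda_j(v_l)=\delta_{jl}.
\]
Fix $v_0\in C^\circ$. For a small $\tau>0$ define
\[
\Phi_j=i\lambda_j(w)+\tau q,\qquad v_j'=v_j+\tau v_0\in C^\circ,\qquad j=1,2.
\]
By Lemma \ref{convex}, $\lambda_j(H(z))\ge0$. So on $K$ near $p$,
\[
\re\big(i\lambda_j(w)\big)=-\lambda_j(y)-\lambda_j(H(z))+O(|x|^3)\le o(|y|)+O(|x|^3).
\]
In view of \eqref{peak}, there is $r>0$, depending on $\tau$, such that $\re q$, $\re\Phi_1$ and $\re\Phi_2$ are negative on $K_r-\{p\}$. Let $W$ be a small neighborhood of $K\cap\{r/2\le|\cdot-p|\le r\}$ on which $\re\Phi_1$ and $\re\Phi_2$ are negative.

The function $\kappa(a)=(1+a)/(1-a)$ maps the left half-plane onto $\D$. Thus
\[
\Psi_k=\big(\kappa(k\Phi_1),\kappa(k\Phi_2)\big)
\]
satisfies (D2), and (D1) holds as well. For $\re a_1,\re a_2<0$, let $\sigma_k(\kappa(a_1),\kappa(a_2))$ be the point with coordinates
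\[
z=0,\qquad w=-\frac ik\,(a_1v_1'+a_2v_2').
\]
At this point $ky\to-(\re a_1)v_1'-(\re a_2)v_2'$, which lies in $C^\circ$ because $C$ is convex. By $(*)$, for large $k$ the map $\sigma_k$ sends any given compact subset of $\D^2$ into $\Omega$, and $\sigma_k\to p$ uniformly there. Finally, locally uniformly in $(a_1,a_2)$,
\[
k\Phi_j\circ\sigma_k\longrightarrow\sum_{l=1}^2a_l\big(\lambda_j(v_l')+\tau\lambda(v_l')\big)=a_j+O\big(\tau(|a_1|+|a_2|)\big).
\]
Given $\ve$, we therefore obtain (D3) by choosing $\tau$ small enough. So $p$ is a $\D^2$-point, and Proposition \ref{criterion} completes the proof of Theorem \ref{main-3}.
\end{proof}

\end{document}
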